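\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lev}{lev}
\newcommand{\step}[1]{\medskip \noindent \emph{#1}.}

\title{Bases of free Lie algebras \\ with sub-exponential structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The structure constants of a free Lie algebra grow at least geometrically in every Hall basis. Beauchard, Le Borgne and Marbach, who proved this, asked whether some other basis has sub-exponential growth. We give a positive answer.

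First, over every finite alphabet, we construct a basis made of Lie monomials in which the bracket of two basis elements of total length $n$ has $\ell^1$ norm and number of terms at most $\exp(O(n\ln\ln n/\ln n))$. The construction compares Lyndon words at a finite resolution, splits the algebra into blocks of sub-exponential dimension, and selects monomials of maximal volume in each block.

Second, we prove that such a bracket has a sub-exponential number of terms in the classical Lyndon basis.

Third, over any alphabet, we prove that dividing the elements of a length-compatible Hall basis by their tree factorials makes the growth polynomial, of exact order $n^3$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $\LL(X)$ be the free Lie algebra over a set $X$ with $|X|\geq 2$, with real or complex coefficients. Given a homogeneous basis $\B$, let $\|\cdot\|_\B$ be the $\ell^1$ norm of the coordinates, and let $|a|$ be the degree of $a$. The size of the Lie product in this basis is measured by
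\begin{equation}
\beta_n(\B):=\sup\{\|[a,b]\|_\B ;\ a,b\in\B,\ |a|+|b|=n\}.
\end{equation}

Beauchard, Le Borgne and Marbach \cite{BLM} studied this quantity for Hall bases, with a view to series of Lie brackets in control theory and to the cost of computing in $\LL(X)$. They proved that every Hall basis satisfies $\beta_n\geq 2^{n-2}$ when $|X|\geq3$, and $\beta_n\geq F_{n-2}$ (a Fibonacci number) when $|X|=2$. Both bounds are attained. In \cite[Section~11]{BLM}, they asked whether other bases can have bounded, polynomial, or at least sub-exponential size. We know of no later progress on this question.

The question requires a normalization. Multiplying the basis elements of degree $n$ by $c_n$ multiplies the structure constants by factors $c_pc_{n-p}/c_n$. When $X$ is finite, any homogeneous basis thus becomes bounded if $c_n$ increases fast enough. This is ruled out for \emph{monomial bases}, whose elements are iterated brackets of indeterminates, with coefficient one. This class contains the Hall bases, and is strictly larger \cite[Appendix~E]{BLM}. Our main result is that exponential growth can be avoided within it.

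\subsection{Main results and plan of the paper}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every set $X$, the Lie algebra $\LL(X)$ has a monomial basis $\B$ with the following property. If $a,b\in\B$ have total length $n\geq3$ and together involve at most $q$ distinct indeterminates, where $q\geq2$, then
\begin{equation}\label{eq:main}
\|[a,b]\|_\B\leq\exp\left(Cn\,\frac{\ln q+\ln\ln n}{\ln n}\right).
\end{equation}
The number of non-zero coordinates of $[a,b]$ satisfies the same bound. In particular, when $X$ is finite, $\frac1n\ln\beta_n(\B)\to0$.
\end{theorem}

For a fixed finite $X$, a free nilpotent Lie algebra of dimension $D$ therefore has a monomial basis in which every bracket of two basis elements has size $D^{o(1)}$. In a Hall basis, the worst such size is at least a positive power of $D$.

The proof also gives information on the classical Lyndon basis. Here it is defined by factoring out the longest proper Lyndon suffix, as in \cite{Lothaire,Reutenauer}, whereas \cite{BLM} uses prefixes.

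\begin{theorem}\label{thm:lyndon}
With the same notation, the bracket of two elements of the Lyndon basis has at most $\exp(Cn\ln q/\ln n)$ non-zero coordinates in this basis.
\end{theorem}

Over a finite alphabet, the exponential growth in this basis is thus due to the size of individual coefficients.

Our last result gives polynomial growth, with an explicit basis which is no longer monomial. Define the \emph{tree factorial} of a formal bracket by $x!:=1$ for $x\in X$ and $(u,v)!:=(|u|+|v|)\,u!\,v!$.

\begin{theorem}\label{thm:cubic}
Let $\HH$ be a length-compatible Hall set over any set $X$ with $|X|\geq2$, and let $\B:=\{b/b!\,;\ b\in\HH\}$. Then
\begin{equation}
\left(\tfrac1{20}-o(1)\right)n^3\leq\beta_n(\B)\leq n^3.
\end{equation}
\end{theorem}

Unlike the trivial rescaling above, this one shrinks the basis elements. Dividing by factors $w_n\geq1$ which depend only on the length would not remove the exponential growth, because the lower bounds of \cite{BLM} hold with $|a|=1$. The normalization also suits analytic vector fields: the estimates of \cite[Section~3]{LM} imply that their iterated brackets $f_b$ have size at most $M^{|b|}\,b!$ for some constant $M$.

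\medskip

The starting point of Theorem~\ref{thm:main} is the example $[X_0,\ad_{X_1}^k(X_2)]$ of \cite{BLM}. Its multihomogeneous component can be identified with the homogeneous polynomials of degree $k$ in two variables $s,t$. The Lie monomials become the products $\pm s^it^j(s+t)^{k-i-j}$, and the exponential growth comes from binomial coefficients. But this space has dimension $k+1$. If one chooses $k+1$ monomials with maximal determinant, then every monomial has norm at most $k+1$. We extend this observation by constructing a family of monomials which is almost stable under brackets and splits into independent blocks of small dimension.

In Section~\ref{s:sorted}, we relax the definition of Lyndon brackets by comparing only $J$ letters, which yields the blocks. In Section~\ref{s:balanced}, we introduce a balance condition. In Section~\ref{s:bracket}, we estimate the cost of a bracket for fixed $J$. The resolution $J$ has to grow with the length, and Section~\ref{s:change} shows that this is cheap for balanced monomials. We prove Theorems~\ref{thm:main} and~\ref{thm:lyndon} in Section~\ref{s:basis}. Section~\ref{s:cubic}, which is independent, proves Theorem~\ref{thm:cubic}.

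\subsection{Notations and classical facts}

We view the free magma $\Br(X)$ as the set of binary trees with leaves labeled by $X$. The length $|t|$ is the number of leaves, and evaluation in $\LL(X)$ is implicit. A \emph{node} is an internal vertex, identified with the subtree that it carries. The root is at the top.

In Sections~\ref{s:sorted} to~\ref{s:basis}, trees are considered up to exchanging the two children of any node, so their evaluation is defined up to sign. We say that an element of $\LL(X)$ is \emph{a sum of at most $M$ trees} when it equals $\pm t_1\pm\dots\pm t_k$ with $k\leq M$, repetitions being allowed. A tree is \emph{degenerate} when some node has two identical children. Degenerate trees evaluate to zero and are dropped whenever they appear.

Let $w$ be a bracketing of trees $c_1,\dots,c_k$. By the Jacobi identity, $(w,v)$ is the sum of the $k$ trees obtained from $w$ by replacing one $c_i$ with $(c_i,v)$. We call this \emph{distributing} $v$ over the $c_i$. Repeatedly distributing an extremal element is the mechanism of Lazard elimination, and of \cite[Section~3]{BLM}.

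Fix a total order on $X$, and order finite and infinite words lexicographically. For a non-empty word $p$, let $p^\omega:=ppp\cdots$. We use the following facts; see \cite{DRR}, \cite[Chapters~1 and~5]{Lothaire} and \cite[Chapter~5]{Reutenauer}.
\begin{itemize}
\item[(W1)] If $p^\omega=r^\omega$, then $p$ and $r$ are powers of a common word. If $p^\omega<r^\omega$, then $p^\omega<(pr)^\omega<(rp)^\omega<r^\omega$.
\item[(W2)] If $p$ is a Lyndon word, no suffix of $p^\omega$ is smaller than $p^\omega$. If $p<r$ are Lyndon words, then $p^\omega<r^\omega$ and $p^ir^j$ is a Lyndon word for all $i,j\geq1$.
\item[(W3)] (Fine and Wilf.) If $p,r$ are Lyndon words and $p^\omega,r^\omega$ have a common factor of length $|p|+|r|$, then $p=r$.
\item[(W4)] The standard bracketings of Lyndon words, called \emph{Lyndon trees}, form a basis of $\LL(X)$. If $u,v$ are the Lyndon trees of $p<r$, then $(u,v)$ is the Lyndon tree of $pr$ if and only if $p$ is a letter or its standard factorization $p=p_1p_2$ satisfies $p_2\geq r$.
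\end{itemize}
The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

\section{Lyndon trees at finite resolution}\label{s:sorted}

This section introduces \emph{sorted trees} and groups them into classes, whose size is bounded in Proposition~\ref{p:skeleton}.

\subsection{Leading words}

Define the \emph{leading word} of a tree by $f(x):=x$ for $x\in X$ and
\begin{equation}
f((u,v)):=\min\{f(u)f(v),\ f(v)f(u)\}.
\end{equation}
Let $\omega(t):=f(t)^\omega$. Let $d(u,v)$ be the length of the longest common prefix of $\omega(u)$ and $\omega(v)$. By (W1) and (W2), $f(t)$ is always a power of a Lyndon word, and
\begin{equation}\label{eq:convex}
\omega(u)\leq\omega(v)\quad\Longrightarrow\quad f((u,v))=f(u)f(v)\ \text{ and }\ \omega(u)\leq\omega((u,v))\leq\omega(v).
\end{equation}

\begin{lemma}\label{l:words}
Let $u,v$ be trees with $\omega(u)<\omega(v)$.
\begin{enumerate}
\item One has $d(u,v)<|v|$.
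\item If $(u,v)$ is a subtree of $w$, then $\omega(w)<\omega(v)$ and $d(w,v)\leq d(u,v)$. If moreover $\omega(u)\leq\omega(w)$, then $d(u,w)>d(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(v)$ were a prefix of $\omega(u)$, then (W2) would give $\omega(u)\geq f(v)\omega(u)$. Iterating would give $\omega(u)\geq\omega(v)$. This proves the first item.

Let $e:=d(u,v)$ and let $P$ be the prefix of length $e+1$ of $\omega(u)$. By the first item, $f(u)f(v)$ agrees with $\omega(u)=f(u)\omega(u)$ on its first $|u|+e$ letters, so it begins with $P$. Since $f((s,s'))\leq f(s)f(s')$ for all trees $s,s'$, the prefix of length $e+1$ of $f(w)$ is at most $P$. The corresponding prefix of $\omega(v)$ is greater than $P$. The second item follows.
\end{proof}

\subsection{Sorted trees}

Fix an integer $J\geq2$, the \emph{resolution}. A tree is \emph{short} when its length is at most $J$, and \emph{long} otherwise.

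\begin{definition}
The \emph{type} $\tau(t)$ of a tree is the prefix of length $J$ of $\omega(t)$. The \emph{level} of a node $(u,v)$ is $\lev((u,v)):=\max\{\tau(u),\tau(v)\}$. Leaves have level $+\infty$. A tree is \emph{sorted} (or $J$-sorted) when it is non-degenerate and levels are non-decreasing along every downward path.
\end{definition}

By \eqref{eq:convex}, $\tau(t)\leq\lev(t)$. By (W4), Lyndon trees are sorted at every resolution.

\begin{lemma}\label{l:types}
The following properties hold.
\begin{enumerate}
\item The type of $(u,v)$ depends only on the types and lengths of $u$ and $v$.
\item If $\tau(u)<\tau(v)$, then every tree containing $(u,v)$ has type less than $\tau(v)$.
\item A short tree minimizes $\omega$ among the trees of its type. A short sorted tree is a Lyndon tree.
\item There is at most one short sorted tree of a given type $\sigma$, and its level is greater than $\sigma$.
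\end{enumerate}
\end{lemma}

\begin{proof}
Given $|t|$, the type of $t$ and the prefix of length $\min\{J,|t|\}$ of $f(t)$ determine each other. Truncation commutes with the minimum of two words of equal length, which gives item~1. Item~2 follows from the second item of Lemma~\ref{l:words}.

By the first item of that lemma, if $v$ is short and $\omega(u)<\omega(v)$, then $\tau(u)<\tau(v)$. Together with (W4) and an induction on the length, this gives item~3. Hence two short sorted trees of the same type are Lyndon trees of the same word. In particular, the children of a short sorted node have distinct types, so its type is less than its level by item~2.
\end{proof}

When it exists, the short sorted tree of type $\sigma$ is called the \emph{period} of $\sigma$.

\subsection{Regions and skeletons}

\begin{definition}
A \emph{region} of a sorted tree is a maximal connected set of nodes having the same level. Its \emph{inputs} are the children of its nodes which do not belong to it. To \emph{rearrange} a region is to replace it by another bracketing of the same inputs. The \emph{skeleton} of a sorted tree is the unordered rooted tree, with leaves labeled by $X$, obtained by contracting each region to one vertex.
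\end{definition}

\begin{lemma}\label{l:rearrange}
All inputs of a region of level $\sigma$ have type $\sigma$, except at most one, called \emph{special}, which has a smaller type. The type of the top node of the region depends only on the types and lengths of its inputs. Any non-degenerate rearrangement yields a sorted tree with the same skeleton, and preserves types and levels outside the region.
\end{lemma}

\begin{proof}
The inputs have type at most $\sigma$. By \eqref{eq:convex} and Lemma~\ref{l:types}, a bracketing of some of them has type $\sigma$ if they all do, and a smaller type otherwise. If two inputs had type less than $\sigma$, their lowest common ancestor would therefore have level less than $\sigma$. So at most one does. It follows that, in any bracketing of the inputs, all the new nodes have level $\sigma$.

If there is no special input, the top node has type $\sigma$. If there is one, say $s$, the top node has leading word $f(s)g$, where $g$ is a concatenation of the leading words of the other inputs. Those of the long inputs begin with $\sigma$. The short ones are copies of the period $y$, and $\sigma$ is a prefix of $f(y)^\omega$. Hence $g$ agrees with $\sigma$ on its first $\min\{J,|g|\}$ letters, whatever the order of concatenation. This determines the type of the top node. The rest follows from the first item of Lemma~\ref{l:types}.
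\end{proof}

\begin{definition}
A node of level $\sigma$ is \emph{pendant} when one of its children is the period of $\sigma$. Otherwise it is a \emph{fork}. A fork is \emph{active} when its region has at least two nodes.
\end{definition}

A region with $\rho$ inputs other than the period has exactly $\rho-1$ forks. It is a binary tree on these $\rho$ inputs, with copies of the period attached along its $2\rho-1$ edges (counting one edge above its root).

\begin{lemma}\label{l:forks}
A sorted tree of length $n$ has at most $8n/J$ active forks.
\end{lemma}

\begin{proof}
There are at most $n/J$ minimal long subtrees, hence at most $n/J$ nodes with two long children. A fork with a short child has the special input of its region in this child, and its other child is long. So each region contains at most one such fork. The regions which contain a node with two long children thus account for at most $2n/J$ forks.

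It remains to count the regions which have a pendant node and exactly one fork, this fork having a short child. Such a region has a single long input $v$, whose type is the level of the region. All the nodes from the parent of $v$ to the top $t$ of the region have exactly one long child.

The nodes with exactly one long child form at most $2n/J$ maximal downward chains. Consider two of our regions on the same chain, with $v_1\subset t_1\subseteq v_2\subset t_2$ and periods $y_1,y_2$. We claim that $|t_2|-|v_1|>J/2$. Otherwise $|y_1|+|y_2|\leq J/2$, and $f(v_1)$ occurs in $f(v_2)$ after at most $J/2$ letters. Since the first $J$ letters of $f(v_i)$ agree with $\omega(y_i)$, the words $\omega(y_1)$ and $\omega(y_2)$ have a common factor of length at least $J/2$. By (W3), $y_1=y_2$. This is impossible, because distinct regions on a downward path have distinct levels.

A chain whose short children have total length $g$ therefore meets at most $1+4g/J$ of our regions. The numbers $g$ add up to at most $n$, which gives at most $6n/J$ regions.
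\end{proof}

\begin{proposition}\label{p:skeleton}
At most $n^{32n/J}$ sorted trees of length $n\geq2$ have a given skeleton.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:rearrange} and induction, the skeleton determines the level of each region and which inputs are copies of its period. A region with one node has only one bracketing. A region with $k$ copies of the period and $\rho$ other inputs has at most $(2\rho)^{\rho-1}(k+1)^{2\rho-2}\leq n^{4(\rho-1)}$ non-degenerate bracketings. We multiply these bounds and apply Lemma~\ref{l:forks}.
\end{proof}

\section{Balanced trees}\label{s:balanced}

When the resolution increases, some subtrees have to travel down through pendant nodes. The next condition limits the number of pendant nodes that they can meet.

\begin{definition}
For a sorted tree $w$, let $h_\sigma(w)$ be the maximal number of pendant nodes of level $\sigma$ on a downward path of $w$. For a fork $\nu=(u,v)$ of level $\sigma$, set
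\begin{equation}
h(\nu):=h_\sigma(\nu),\qquad m(\nu):=\min\{|u|,|v|\},\qquad e(\nu):=\max\{0,\ h(\nu)-Jm(\nu)\}.
\end{equation}
We call $h(\nu)$ the \emph{height} and $e(\nu)$ the \emph{excess} of $\nu$. The \emph{total excess} of a sorted tree is the sum of the excesses of its forks. The tree is \emph{balanced} (or $J$-balanced) when its total excess is zero.
\end{definition}

Note that $h_\sigma(w)<|w|$, and that rearranging a region does not change the excesses in other regions. A leaf lies in the shorter child of at most $\log_2n$ nodes, so a tree of length $n$ satisfies
\begin{equation}\label{eq:light}
\sum_\nu m(\nu)\leq n\log_2n.
\end{equation}
We give two ways to restore balance. The first is efficient when a region has few inputs, and the second when the total excess is moderate.

\begin{lemma}\label{l:region}
Consider a region with $r$ inputs in a sorted tree. The tree is a sum of at most $r!$ trees, obtained by rearranging this region, in which all forks of the region have zero excess.
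\end{lemma}

\begin{proof}
We maintain a bracketing of \emph{pieces}, which are initially the inputs. While there are at least two pieces, select a shortest piece $v$ among those which are not the period. Distribute it over the pieces $c$ of its sibling, and regard $(c,v)$ as a new piece. This produces at most $r!$ terms.

Let $\sigma$ be the level of the region. The lengths of the selected pieces are non-decreasing. By induction, every piece $c$ satisfies $h_\sigma(c)\leq|v|$ when $v$ is selected. Indeed, the value of $h_\sigma$ on the new piece is $h_\sigma(v)+1\leq|v|$ if $c$ is the period, and $\max\{h_\sigma(c),h_\sigma(v)\}\leq|v|$ otherwise. In the second case, the new fork satisfies $h\leq|v|=m$.
\end{proof}

\begin{lemma}\label{l:repair}
A sorted tree of length $n\geq2$ and total excess $E$ is a sum of at most $n^{C(E+n\ln n)/J}$ balanced trees.
\end{lemma}

\begin{proof}
Let $\nu=(u,v)$, with $|v|\leq|u|$, be a lowest fork of positive excess, and let $\sigma$ be its level. Then $h_\sigma(u)>J|v|$. Hence $u=(u_1,u_2)$ has level $\sigma$, and $h_\sigma(v)\leq h_\sigma(u)-2$. Replace $\nu$ by the two trees $((u_i,v),u_j)$, where $\{i,j\}=\{1,2\}$. This is a rearrangement. In each term, we follow the fork $\nu$ as follows.
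\begin{itemize}
\item If $u_i$ is not the period, $\nu$ moves to $(u_i,v)$. The new value of $u$ is $u_i$.
\item If $u_i$ is the period $y$, the new values of $u$ and $v$ are $u_j$ and $(y,v)$. We say that this copy of $y$ is \emph{absorbed}.
\end{itemize}
In both cases, the value of $h_\sigma$ on the whole modified subtree does not increase. If $u$ was a fork, the node $((u_i,v),u_j)$ which replaces it has zero excess, since its height has not increased and its children have not become shorter.

Repeat this operation as long as $h_\sigma(u)>J|v|$, and call the whole process a \emph{descent}. Let $H$ and $e$ be the height and excess of $\nu$ when it starts. At most $\lceil e/J\rceil$ copies are absorbed. The outcome is determined by these copies and by the final value of $u$, so there are at most $2n\cdot n^{\lceil e/J\rceil}\leq n^{3+e/J}$ outcomes.

Before the last operation, $h_\sigma(v)\leq|v|-1<H/J-1$. At the end, we thus have $h_\sigma(v)<H/J$ and $h_\sigma(u)\leq J\min\{|u|,|v|\}$. So, if $\nu$ still has positive excess, its height is less than $H/J$. We then start another descent, with the two children exchanged. The successive initial heights satisfy $J<H_{k+1}<H_k/J$. The descent of index $k\geq1$ has at most $n^{4H_k/J}$ outcomes. Moreover $\sum_{k\geq1}H_k\leq2H_0/J\leq2(m+e)$, where $m$ and $e$ refer to the original fork. Altogether, $\nu$ is repaired with at most $n^{3+(9e+8m)/J}$ terms.

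This repair changes neither the value of $m$ for the forks which remain to be treated, nor increases their excess. Forks of positive excess are active. We conclude with Lemma~\ref{l:forks} and \eqref{eq:light}.
\end{proof}

\section{The bracket at fixed resolution}\label{s:bracket}

We run the classical rewriting algorithm for the Lyndon basis (see \cite[Chapter~5]{Lothaire}), except that we only compare types. The gain is that the algorithm can then select short subtrees only a few times.

\begin{proposition}\label{p:bracket}
Let $a,b$ be sorted trees of total length $n$, which together involve at most $q\geq2$ indeterminates. For every integer $\ell\geq1$, $[a,b]$ is a sum of at most
\begin{equation}
\min\left\{2^n,\ 2^{n/\ell}\,(2n)^{2\ell Jq^\ell}\right\}
\end{equation}
sorted trees. If $a$ and $b$ are balanced, each of them has total excess at most $3n$.
\end{proposition}

\begin{proof}
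For sorted trees $u,v$ with $\omega(u)\leq\omega(v)$, consider the following procedure $R(u,v)$.
\begin{itemize}
\item If $\lev(u)\geq\tau(v)$, return $(u,v)$. We call this node a \emph{landing} on $u$.
\item Otherwise, write $u=(u_1,u_2)$ and \emph{choose} a child $u_i$, the other being $u_j$. Compute $w:=R(u_i,v)$. If $\tau(w)\leq\lev(u)$, return $(u_j,w)$, and call this node the \emph{survivor} of $u$. If $\tau(w)>\lev(u)$, return $R(u_j,w)$.
\end{itemize}
In each recursive call, the first argument is shorter than $u$, and its type is less than that of the second argument. A \emph{run} is a complete sequence of choices. By the Jacobi identity, $[u,v]$ is the sum of the outputs of all runs. We may assume that $\omega(a)\leq\omega(b)$, and we study $R(a,b)$.

\step{Step 1: Every output $z$ of $R(u,v)$ is sorted and satisfies}
\begin{equation}\label{eq:inv}
f(z)\geq f(u)f(v)\qquad\text{and}\qquad\lev(z)\geq\min\{\lev(u),\tau(v)\}.
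\end{equation}
We argue by induction on $|u|$. The case of a landing is clear. Otherwise, let $\sigma:=\lev(u)<\tau(v)$. The induction hypothesis gives $f(z)\geq f((u_j,w))\geq f((u_j,(u_i,v)))$. The last word is a concatenation of $f(u_1)$, $f(u_2)$ and $f(v)$. By (W1), the smallest such concatenation is the one in non-decreasing order of $\omega$, namely $f(u)f(v)$.

The induction hypothesis also gives $\tau(w)\geq\tau(u_i)$ and $\lev(w)\geq\sigma$. If $\tau(w)\leq\sigma$, the survivor $(u_j,w)$ therefore has level exactly $\sigma$, and is sorted. If $\tau(w)>\sigma$, then $z$ is sorted and $\lev(z)\geq\min\{\lev(u_j),\tau(w)\}\geq\sigma$.

\step{Step 2: Landings}
Assume that the initial call is not a landing. Let $(c_1,v_1),(c_2,v_2),\dots$ be the successive landings of a run. Then $\tau(c_k)<\tau(v_k)$, and $v_{k'}$ contains $(c_k,v_k)$ as a subtree for all $k'>k$. By Lemma~\ref{l:types}, the levels $\tau(v_k)$ of the landings are strictly decreasing.

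Suppose that $k<k'$ and $f(c_k)=f(c_{k'})$. Then $\omega(c_k)<\omega(v_{k'})$, so Lemma~\ref{l:words} gives $d(c_{k'},v_{k'})>d(c_k,v_k)$. These integers are less than $J$. Hence a given word occurs at most $J$ times among the $f(c_k)$. In particular, at most $2Jq^\ell$ landings satisfy $|c_k|\leq\ell$.

\step{Step 3: Number of runs}
The two recursive calls have disjoint first arguments. So, during a run, a choice is made at most once at each node of $a$, and there are at most $2^n$ runs.

Let $S$ be the set of chosen children of length at most $\ell$, viewed as vertices of $a$. Each of them contains some $c_k$, and each $c_k$ lies in at most $\ell$ of them. By Step~2, $|S|\leq2\ell Jq^\ell$. The set $S$ determines the choice at every node having a child of length at most $\ell$. There are at most $n/\ell$ other nodes. Since $a$ has fewer than $2n$ vertices, the second bound follows.

\step{Step 4: Excess}
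Assume that $a$ and $b$ are balanced, and let $z$ be an output. The strict ancestors of $b$ in $z$ are the landings and the survivors. Every other node carries an unchanged subtree of $a$ or $b$, and contributes no excess.

Fix a level $\sigma$. If $\sigma\leq\lev(u)$ and $\sigma<\tau(v)$, then every node of level $\sigma$ in an output of $R(u,v)$ is an unchanged node of $u$ or the survivor of a node of $u$. Moreover, if two of them are nested in the output, they were nested in $u$. Both facts follow by induction on $|u|$, since a sorted tree of type greater than $\sigma$ has no node of level $\sigma$.

Let $(u_j,w)$ be a survivor of level $\sigma$, other than the lowest one. Then both $w$ and $u_i$ contain a node of level $\sigma$, so neither is the period. Hence this survivor is pendant if and only if $u$ is. Thus only the lowest survivor of level $\sigma$ can have changed its nature, and $h_\sigma((u_j,w))\leq h_\sigma(u)+1$. As $|w|\geq|u_i|$, our survivor contributes at most $1$ to the total excess.

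At level $\sigma$, there remain the lowest survivor and at most one landing. Each contributes at most the number of pendant nodes of level $\sigma$ in $z$. Summing over $\sigma$ gives a total excess of at most $n+2n$.
\end{proof}

\section{Increasing the resolution}\label{s:change}

The balance condition is used in this section. It is the reason why the last factor in \eqref{eq:change} is a power of $J$ rather than a power of $n$, which would only give an exponential bound in the end.

\begin{proposition}\label{p:change}
Let $2\leq J\leq J'$ and let $t$ be a $J$-sorted tree of length $n\geq2$.
\begin{enumerate}
\item The tree $t$ is a sum of $J'$-sorted trees having the same skeleton as $t$ at resolution $J$.
\item If $t$ is $J$-balanced, it is a sum of $J'$-balanced trees, whose number is at most
\begin{equation}\label{eq:change}
n^{Cn/J}\,J^{16n(J'-J)/J}.
\end{equation}
\end{enumerate}
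\end{proposition}

\begin{proof}
Set $\Delta:=J'-J$ and write $\tau'$ for types at resolution $J'$. Unless stated otherwise, all other notions refer to resolution $J$.

\step{Step 1: Rewriting}
We treat the regions from the bottom up. Consider a region of level $\sigma$ whose inputs are already $J'$-sorted. As in Lemma~\ref{l:region}, we maintain a bracketing of pieces, which are initially the inputs. This time, we select a piece $v$ with maximal $\omega(v)$, breaking ties by a fixed rule. We distribute it over the pieces $c$ of its sibling, and regard $(c,v)$ as a new piece. We stop when a single piece remains. If the region has pendant nodes, with period $y$, we also stop as soon as all pieces satisfy $\tau'\leq\tau'(y)$. In particular, $y$ is never selected.

These operations are rearrangements, so they preserve the skeleton. Let us check that the resulting subtree is $J'$-sorted. The inputs have level greater than $\sigma$. The node $(c,v)$ has $J'$-level $\tau'(v)$, which is non-increasing in time by \eqref{eq:convex}. If several pieces remain, they all have $J'$-type $\tau'(y)$ by Lemma~\ref{l:types}, except for the one containing the special input, if there is one. The nodes outside the pieces then have $J'$-level $\tau'(y)$, and those inside have greater $J'$-levels. This proves the first item.

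\step{Step 2: Number of terms}
Assume that $t$ is balanced. We follow the forks during Step~1. If the sibling of the selected piece $v$ is a copy of $y$, there is only one term. Otherwise, the parent of $v$ is a fork $\nu$, and there are two kinds of terms.
\begin{itemize}
\item The piece $c$ is not the period. Then $\nu$ becomes the node $(c,v)$ and never moves again.
\item The piece $c$ is a copy of $y$, with parent $(y,u)$. Then $\nu$ moves to $((y,v),u)$, and we say that it absorbs this copy.
\end{itemize}
After an absorption, the child of $\nu$ which contains $v$ remains a single piece, different from $y$. Further absorptions by $\nu$ can thus only be performed by this child. At each of them, $J\leq d(y,v)<J'$, and $d(y,v)$ increases strictly from one to the next by Lemma~\ref{l:words}. Hence $\nu$ absorbs at most $\Delta$ copies.

No operation brings a new piece equal to $y$ below a given fork, or changes the nesting of the pendant nodes which remain outside the pieces. So the copies absorbed by $\nu$ hang from one downward path starting at $\nu$ in $t$, and they are absorbed from top to bottom. A term is determined by giving, for each active fork, the copies that it absorbs and the piece $c$ on which it ends, if any. A path and a piece can each be specified by a leaf. The number of terms is therefore at most
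\begin{equation}
\prod_{\nu\text{ active}}n^2\sum_{j\leq\Delta}\binom{h(\nu)}{j}\leq\prod_{\nu\text{ active}}n^2J^{2\Delta}\exp\left(\frac{h(\nu)}{J^2}\right).
\end{equation}
Here we used $\sum_{j\leq\Delta}\binom hj\leq x^{-\Delta}(1+x)^h$ with $x=J^{-2}$. Since $t$ is balanced, \eqref{eq:light} gives $\sum h(\nu)\leq Jn\log_2n$. By Lemma~\ref{l:forks}, the product is bounded by \eqref{eq:change}.

\step{Step 3: Balance at resolution $J'$}
Consider one of the resulting trees, and one of its $J'$-regions having both a fork and a pendant node at resolution $J'$. Let $y$ be its period.

Assume first that $|y|\leq J$. Then this region consists of the nodes left outside the pieces in a $J$-region of period $y$. If one of its forks has never moved, its height has not increased and its children have not become shorter. If a fork $\nu$ of $t$ has moved, one of its children is a piece of length at least $m(\nu)$, which contains no node of the $J'$-region. The other child $u$ has at most $\min\{h(\nu),|u|\}$ pendant nodes of the region on any path, and $h(\nu)\leq Jm(\nu)$. In both cases, the excess at resolution $J'$ is zero.

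Assume now that $|y|>J$. Then the region has $r\geq3$ inputs, and all but at most one have length greater than $J$. So at least $r-2\geq r/3$ of its nodes have two children of length greater than $J$. All such regions together thus have at most $3n/J$ inputs. Applying Lemma~\ref{l:region} to each of them, at resolution $J'$, multiplies the number of terms by at most $n^{3n/J}$.
\end{proof}

\section{A monomial basis of sub-exponential size}\label{s:basis}

\subsection{Construction of the basis}

In length $n$, we use the resolution
\begin{equation}
J_n:=1+\left\lceil(\log_2(2n))^3\right\rceil.
\end{equation}
Let $n\geq2$. For each skeleton $S$ with $n$ leaves, let $V_S$ be the span of the Lyndon trees whose skeleton at resolution $J_n$ is $S$. By (W4) and Proposition~\ref{p:skeleton}, the component of degree $n$ of $\LL(X)$ satisfies
\begin{equation}\label{eq:blocks}
\LL_n(X)=\bigoplus_SV_S,\qquad\dim V_S\leq n^{32n/J_n}.
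\end{equation}

\begin{lemma}\label{l:blocks}
Every $J_n$-sorted tree with skeleton $S$ belongs to $V_S$. The $J_n$-balanced trees with skeleton $S$ span $V_S$.
\end{lemma}

\begin{proof}
Apply the first item of Proposition~\ref{p:change} with $J'=\max\{J_n,n\}$. The resulting trees are Lyndon trees by Lemma~\ref{l:types}, which proves the first claim. For the second one, apply Lemma~\ref{l:region} to each region of a Lyndon tree.
\end{proof}

We now use Auerbach's classical maximal volume argument (see \cite{AK} for its use on spanning subsets). Among the bases of $V_S$ made of $J_n$-balanced trees with skeleton $S$, choose one, $\B_S$, whose determinant relative to the Lyndon trees has maximal absolute value. By Cramer's rule, every $J_n$-balanced tree with skeleton $S$ has coordinates in $[-1,1]$ relative to $\B_S$.

Let $\B$ be the union of $X$ and of all the $\B_S$, where we fix a representative in $\Br(X)$ for each tree. This is a monomial basis of $\LL(X)$. Every $J_n$-balanced tree $t$ of length $n$ has at most $n^{32n/J_n}$ non-zero coordinates, and
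\begin{equation}\label{eq:cheap}
\|t\|_\B\leq n^{32n/J_n}.
\end{equation}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a,b\in\B$ and $n:=|a|+|b|$. We rewrite $[a,b]$ in four stages and estimate the logarithm of the cost of each. For fixed $n$, these costs are bounded independently of $q$, so we may assume that $n$ is large.

\step{Step 1: Change of resolution}
By Proposition~\ref{p:change}, a basis element of length $p\leq n$ is a sum of $J_n$-balanced trees. The logarithm of their number is at most
\begin{equation}
C\,\frac{p\ln p}{J_p}+16\,p\,\frac{J_n-J_p}{J_p}\ln J_p.
\end{equation}
If $p\leq\sqrt n$, this is $O(\sqrt n\ln^4n)$. If $p>\sqrt n$, then $(J_n-J_p)/J_p=O\big((1+\ln(n/p))/\ln n\big)$, and $p(1+\ln(n/p))\leq n$. In both cases, we obtain $O(n\ln\ln n/\ln n)$. We apply this to $a$ and to $b$.

\step{Step 2: Bracket}
Apply Proposition~\ref{p:bracket} at resolution $J_n$ to each pair of trees obtained. If $q\leq\sqrt n$, take $\ell:=\lfloor\ln n/(2\ln q)\rfloor$, so that $q^\ell\leq\sqrt n$. The logarithm of the number of terms is
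\begin{equation}\label{eq:step2}
O\left(\frac{n\ln q}{\ln n}+\sqrt n\ln^5n\right)=O\left(\frac{n\ln q}{\ln n}\right).
\end{equation}
If $q>\sqrt n$, the same estimate follows from the bound $2^n$.

\step{Step 3: Balance}
Each resulting tree has total excess at most $3n$. By Lemma~\ref{l:repair}, it is a sum of $\exp(O(n\ln^2n/J_n))=\exp(O(n/\ln n))$ trees which are $J_n$-balanced.

\step{Step 4: Expansion on the basis}
By \eqref{eq:cheap}, each of these trees has norm and number of non-zero coordinates $\exp(O(n/\ln^2n))$.

\medskip

The product of the four costs is bounded by the right-hand side of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyndon}]
Lyndon trees are $J_n$-sorted. By Proposition~\ref{p:bracket} and \eqref{eq:step2}, the bracket of two of them is a sum of $\exp(O(n\ln q/\ln n))$ sorted trees. By Lemma~\ref{l:blocks} and \eqref{eq:blocks}, each of these involves at most $n^{32n/J_n}$ Lyndon trees.
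\end{proof}

\section{Cubic growth for normalized Hall bases}\label{s:cubic}

We now prove Theorem~\ref{thm:cubic}. We use the decomposition of $[a,b]$ given in \cite[Section~6]{BLM}, which we recall along the way. What is new here is the weighted estimate.

\subsection{Preliminary results}

Trees are again elements of $\Br(X)$, and $\lambda(b)$ denotes the left factor of $b$. A \emph{length-compatible Hall set} is a totally ordered subset $\HH$ of $\Br(X)$ which contains $X$ and has two properties. First, $|a|<|b|$ implies $a<b$. Second, $(a,b)\in\HH$ if and only if $a,b\in\HH$, $a<b$, and either $b\in X$ or $\lambda(b)\leq a$. Define
\begin{equation}
\Big\|\sum_{c\in\HH}\gamma_c\,c\Big\|_!:=\sum_{c\in\HH}|\gamma_c|\,c!,
\end{equation}
which is the $\ell^1$ norm relative to the basis $\{c/c!\}$.

For $g\in\HH$, let $\HH_g:=\{c\in\HH;\ (g,c)\in\HH\}$. Three facts follow from the definition. The bracket of two distinct elements of $\HH_g$ lies in $\pm\HH$. If $c\in\HH_g$, then $(g,c)\in\HH_g$. If $c\in\HH_g$ and $g\leq g'<c$, then $c\in\HH_{g'}$. We say that $c=(c',c'')\in\HH$ is \emph{$g$-adapted} when $c'\leq g$, or when both $c'$ and $c''$ belong to $\HH_g$.

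\begin{lemma}\label{l:adapted}
Let $c$ be $g$-adapted and let $g'\in\HH$ with $g\leq g'<c$. Then $[g',c]$ is a combination of $g'$-adapted elements, and
\begin{equation}
\|[g',c]\|_!\leq(|c|+|g'|)\,g'!\,c!\left(1+\frac{2|g'|}{|c|}\right).
\end{equation}
\end{lemma}

\begin{proof}
If $c'\leq g'$, then $(g',c)\in\HH$ and we are done. Otherwise $c',c''\in\HH_{g'}$, and
\begin{equation}
[g',c]=[(g',c'),c'']+[c',(g',c'')].
\end{equation}
Each term is zero or, up to sign, a $g'$-adapted element. The two tree factorials add up to $(|c|+|g'|)\,g'!\,c'!\,c''!\,(|c|+2|g'|)$.
\end{proof}

\subsection{Proof of the upper bound}

The upper bound in Theorem~\ref{thm:cubic} follows from the next statement.

\begin{proposition}
For all $a<b$ in $\HH$,
\begin{equation}
\|[a,b]\|_!\leq(|a|+|b|)\left(\frac{|b|}{|a|}\right)^2a!\,b!.
\end{equation}
\end{proposition}

\begin{proof}
Fix $a$, set $\alpha:=|a|$ and $n:=\alpha+|b|$, and argue by induction on $|b|$. Write $b_0:=b$ and $b_{i-1}=(a_i,b_i)$ for $1\leq i\leq k$, where $k$ is the first index such that $(a,b_k)\in\HH$. The case $k=0$ is clear. Otherwise $a_1\geq\dots\geq a_k>a$, and
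\begin{equation}
[a,b]=T_0+\sum_{i=1}^kT_i,\qquad T_0:=\ad_{a_1}\cdots\ad_{a_k}[a,b_k],\qquad T_i:=\ad_{a_1}\cdots\ad_{a_{i-1}}[[a,a_i],b_i].
\end{equation}
Let $s_j:=|b_{j-1}|$ and $\rho_j:=|a_j|/s_j$, so that $s_{j+1}=(1-\rho_j)s_j$. Since $s_{j+1}+\alpha\leq s_j$, we have
\begin{equation}\label{eq:shift}
\prod_{j\leq i}(s_j+\alpha)\leq n\prod_{j<i}s_j\quad(i\leq k+1),\qquad\text{while}\qquad b!=b_i!\prod_{j\leq i}s_j\,a_j!\quad(i\leq k).
\end{equation}
The term $T_0$ belongs to $\HH$, and \eqref{eq:shift} gives $\|T_0\|_!\leq n\,a!\,b!$.

Let $i\geq1$. Every $h\in\HH$ occurring in $[a,a_i]$ belongs to $\HH_{a_i}$. Indeed, $h=(a,a_i)$ if $\alpha=|a_i|$, and $|\lambda(h)|\leq|h|/2<|a_i|$ otherwise. Since $b_i\in\HH_{a_i}$, the bracket $[h,b_i]$ is zero or, up to sign, $a_i$-adapted, with tree factorial $(s_i+\alpha)\,h!\,b_i!$. We apply Lemma~\ref{l:adapted} with $g'=a_j$ for $j=i-1,\dots,1$. At stage $j$ we have $|c|=s_{j+1}+\alpha>|a_j|$, and
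\begin{equation}
1+\frac{2|a_j|}{|c|}\leq\frac{1+\rho_j}{1-\rho_j}=(1-\rho_j^2)\left(\frac{s_j}{s_{j+1}}\right)^2.
\end{equation}
Therefore
\begin{equation}
\|T_i\|_!\leq\|[a,a_i]\|_!\ b_i!\left(\frac{|b|}{s_i}\right)^2\prod_{j\leq i}(s_j+\alpha)\prod_{j<i}a_j!\,(1-\rho_j^2).
\end{equation}
The induction hypothesis and $\alpha+|a_i|\leq s_i$ give $\|[a,a_i]\|_!\leq s_i(|a_i|/\alpha)^2a!\,a_i!$. Using \eqref{eq:shift},
\begin{equation}
\|T_i\|_!\leq n\,a!\,b!\left(\frac{|b|}{\alpha}\right)^2\rho_i^2\prod_{j<i}(1-\rho_j^2).
\end{equation}
The sum over $i$ telescopes. With $\Pi:=\prod_{j\leq k}(1-\rho_j^2)$, we obtain
\begin{equation}
\|[a,b]\|_!\leq n\,a!\,b!\left(1+\frac{|b|^2}{\alpha^2}(1-\Pi)\right).
\end{equation}
Finally, $\Pi\geq\prod_{j\leq k}(1-\rho_j)=|b_k|/|b|\geq\alpha^2/|b|^2$, which completes the induction.
\end{proof}

\subsection{Optimality of the exponent}

Let $X_0<X_1$ in $X$, $c:=\ad_{X_0}^2(X_1)$ and $b:=\ad_{X_1}^k(c)\in\HH$, so that $b!=(k+3)!$. This is the example used in \cite[Section~6.4]{BLM}. By Leibniz' formula,
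\begin{equation}
[X_0,b]=\ad_{X_1}^k[X_0,c]+\sum_{i=1}^k\binom ki\left[\ad_{X_1}^{i-1}[X_0,X_1],\ \ad_{X_1}^{k-i}(c)\right].
\end{equation}
Both factors of each bracket in the sum belong to $\HH_{X_1}$. Up to sign, all the brackets on the right-hand side are thus distinct elements of $\HH$. Hence
\begin{equation}
\frac{\|[X_0,b]\|_!}{b!}\geq\sum_{i=1}^k\binom ki\frac{(k+4)\,(i+1)!\,(k-i+3)!}{(k+3)!}\sim\frac1{k^2}\sum_{i=1}^ki(k-i)^3\sim\frac{k^3}{20}.
\end{equation}
Since $n=k+4$, this completes the proof of Theorem~\ref{thm:cubic}.

\section{Perspectives and open problems}

We do not know the best growth rate among monomial bases. In particular, we neither construct nor rule out a monomial basis of polynomial or bounded size. In our proof, the bracket and the change of resolution each contribute at least a term of order $n/\ln n$ to the exponent, so both would have to be improved.

\medskip

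The basis of Theorem~\ref{thm:main} has rational structure constants. The maximal volume argument gives no reason for it to span the free Lie ring over $\mathbb Z$. It would be interesting to know whether this ring has a $\mathbb Z$-basis of sub-exponential size. Theorem~\ref{thm:lyndon} shows that the number of terms is not an obstruction.

\medskip

When $X$ is infinite, estimate \eqref{eq:main} is sub-exponential for brackets involving $n^{o(1)}$ distinct indeterminates. Whether a monomial basis can have sub-exponential size uniformly in the alphabet remains open.

\end{document}
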